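\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{{\mathcal S}}
\newcommand{\Fr}{\mathrm{Fr}}

\title[An energy proof of the flow force bound]{An energy proof of the improved bound in the Benjamin and Lighthill conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Lokharu states that the flow force $\FF$ and the Bernoulli constant $r$ of a non-laminar steady irrotational water wave satisfy $\FF>\tfrac12r^2$. We give a short proof that uses only integration by parts and the Cauchy--Schwarz inequality. If the bound fails, then a harmonic version of the flow force function solves a linear homogeneous Robin problem, and an energy inequality forces the flow to be laminar. No periodicity, symmetry or decay is assumed.
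\end{abstract}

\maketitle

\section{Introduction}\label{s:introduction}

A steady two-dimensional gravity wave on water of finite depth, with unit mass flux and unit gravity, carries two invariants: the Bernoulli constant $r$ and the flow force $\FF$. Benjamin and Lighthill \cite{BL} conjectured that
\begin{equation}\label{BLconj}
\FF_-(r)\le\FF\le\FF_+(r),
\end{equation}
where the two bounds are the flow forces of the supercritical and the subcritical uniform stream with the same $r$. For periodic waves the lower bound is due to Keady and Norbury \cite{KN}, and the full statement to Benjamin \cite{Benjamin}. Kozlov and Kuznetsov \cite{KK} treated general profiles when $r$ is near its critical value, and Lokharu \cite{LokSharp} treated general unidirectional waves, with or without vorticity.

For large $r$, most of the region \eqref{BLconj} contains no waves. This is the content of the inequality $\FF>\tfrac12r^2$ for non-laminar irrotational flows, found by Lokharu \cite{Lok}. The argument there starts from Basu's flow force function \cite{Basu}. This function is shown to be monotone in the vertical direction and, after a rescaling, is used as a coordinate in a partial hodograph transform. The solution of the resulting quasilinear problem is compared with a family of stream solutions, by means of a maximum principle in an unbounded strip, the Hopf lemma, and a sequence of points along which the profile tends to its supremum. The method is adapted from Kozlov, Kuznetsov and Lokharu \cite{KKL}, where a second comparison, at the infimum of the profile, serves to exclude thin and fast flows.

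The purpose of this note is to prove the same theorem by a direct computation in the physical variables. We subtract a quadratic polynomial in $y$ from the flow force function so as to make it harmonic. The main observation is that, when $\FF\le\tfrac12r^2$, the polynomial can be chosen so that the surface value of this harmonic function is a multiple of its normal derivative, with a coefficient no smaller than the local depth. One energy inequality then shows that the flow is laminar. The argument needs no maximum principle, change of variables or compactness, and the borderline case $\FF=\tfrac12r^2$ requires no separate treatment.

Two of the ingredients come from earlier work. The flow force function is taken from \cite{Basu,Lok}; a close relative of our harmonic function is the flow force flux function of Kozlov, Lokharu and Wheeler \cite{KLW}, used also in \cite{LokSharp}. Differential inequalities for cross-sectional energy integrals are a classical tool in the study of Saint-Venant's principle; see \cite{HK}. No result from these papers is used in the proof.

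\section{Statement of the problem}\label{s:statement}

Let $\eta>0$ be the surface profile and let $D_\eta=\{(x,y): x\in\R,\ 0<y<\eta(x)\}$ be the fluid domain. In non-dimensional variables the stream function $\psi$ satisfies
\begin{subequations}\label{sys}
\begin{alignat}{2}
\Delta\psi&=0&\qquad&\text{in }D_\eta,\label{sys:lap}\\
\tfrac12|\nabla\psi|^2+y&=r&&\text{on }y=\eta,\label{sys:bern}\\
\psi&=1&&\text{on }y=\eta,\label{sys:top}\\
\psi&=0&&\text{on }y=0.\label{sys:bot}
\end{alignat}
\end{subequations}
A solution is \emph{laminar} if $\eta$ is constant and $\psi=y/\eta$. Condition \eqref{sys:bern} implies
\begin{equation}\label{height}
0<\eta\le r,
\end{equation}
and the remaining conditions give
\begin{equation}\label{basic}
\partial_x\,\tfrac12(\psi_y^2-\psi_x^2)=\partial_y(\psi_x\psi_y)\ \text{ in }D_\eta,\qquad
\psi_x=0\ \text{ on }y=0,\qquad
\psi_x=-\eta'\psi_y\ \text{ on }y=\eta.
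\end{equation}
The flow force is
\begin{equation}\label{flowforce}
\FF=\int_0^{\eta}\bigl(\tfrac12(\psi_y^2-\psi_x^2)-y+r\bigr)\,dy.
\end{equation}
It does not depend on $x$: by \eqref{basic} and \eqref{sys:bern}, its derivative equals the surface value of $\psi_y(\psi_x+\eta'\psi_y)$, which is zero. We prove the main theorem of \cite{Lok}.

\begin{theorem}\label{thm:main}
If $(\psi,\eta)\in C^{2,\gamma}(\overline{D_\eta})\times C^{2,\gamma}(\R)$ is a non-laminar solution of \eqref{sys}, then
\[
\FF>\tfrac12r^2 .
\]
\end{theorem}

As usual, functions in $C^{2,\gamma}$ have finite H\"older norm. The only consequence of this that we need as $|x|\to\infty$ is that $\nabla\psi$ is bounded.

To place the bound in the region \eqref{BLconj}, consider the laminar flow of depth $d$. Its Froude number is $\Fr=d^{-3/2}$, and
\[
r=d+\frac1{2d^2},\qquad \FF-\tfrac12r^2=\frac{4-\Fr^2}{8d}.
\]
On the subcritical branch $d\sim r$ as $r\to\infty$, so the gap between $\FF_+(r)$ and $\tfrac12r^2$ is asymptotic to $1/(2r)$. On the supercritical branch the bound fails when $\Fr\ge2$, so laminar flows do have to be excluded. A solitary wave has the same $r$ and $\FF$ as its limiting stream, and the theorem gives the classical inequality $\Fr<2$ (see \cite{Starr}, and \cite{LW} for sharper bounds).

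\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

Throughout this section $(\psi,\eta)$ is a solution of \eqref{sys} with the regularity stated in Theorem~\ref{thm:main}.

\subsection{A harmonic flow force function}\label{s:function}

For a real parameter $d$, to be chosen later, put
\begin{equation}\label{W}
W(x,y)=\int_0^y\bigl(\tfrac12(\psi_y^2-\psi_x^2)(x,y')-r+d\bigr)\,dy'.
\end{equation}
This function vanishes on the bottom, and it is bounded because $\nabla\psi$ and $\eta$ are. By \eqref{basic},
\begin{equation}\label{W:grad}
W_x=\psi_x\psi_y,\qquad W_y=\tfrac12(\psi_y^2-\psi_x^2)-r+d .
\end{equation}
Hence $W$ is $C^2$ up to the boundary and $\Delta W=\psi_y\Delta\psi=0$. On the surface we have $-\eta'W_x=\psi_x^2$ by \eqref{basic}, so that \eqref{sys:bern} and \eqref{flowforce} give, respectively,
\begin{subequations}\label{W:top}
\begin{alignat}{2}
W_y-\eta'W_x&=\tfrac12|\nabla\psi|^2-r+d=d-\eta&\qquad&\text{on }y=\eta,\label{W:neu}\\
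W&=\FF-(2r-d)\eta+\tfrac12\eta^2&&\text{on }y=\eta.\label{W:dir}
\end{alignat}
\end{subequations}

\subsection{Choice of the comparison stream}\label{s:stream}

We want the right-hand side of \eqref{W:dir} to be divisible by $d-\eta$. This happens when
\begin{equation}\label{choice}
\FF=\sigma(d),\qquad\text{where}\quad\sigma(d)=2rd-\tfrac32d^2.
\end{equation}
For $0<d<r$, the number $\sigma(d)$ is the flow force of a uniform stream with depth $d$ and Bernoulli constant $r$, whose mass flux need not be $1$. Only the algebraic relation \eqref{choice} matters below, and $d$ may have either sign. Under \eqref{choice} we have
\[
\FF-(2r-d)\eta+\tfrac12\eta^2=\bigl(2r-\tfrac32d-\tfrac12\eta\bigr)(d-\eta),
\]
and so \eqref{W:top} yields the homogeneous Robin condition
\begin{equation}\label{robin}
W=c\,(W_y-\eta'W_x)\quad\text{on }y=\eta,\qquad c(x)=2r-\tfrac32d-\tfrac12\eta(x).
\end{equation}

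\subsection{The energy inequality}\label{s:energy}

The coefficient in \eqref{robin} satisfies $c\ge\eta$ exactly when $\eta+d\le\tfrac43r$. This explains the hypothesis of the next result.

\begin{theorem}\label{thm:rigid}
Suppose that $\FF=\sigma(d)$ for some $d\in\R$ such that $\eta+d\le\tfrac43r$ on $\R$. Then the flow is laminar.
\end{theorem}

Theorem \ref{thm:main} follows at once. Indeed, $\sigma(d)\to-\infty$ as $d\to-\infty$, while $\sigma(r/3)=\tfrac12r^2$. Thus, if $\FF\le\tfrac12r^2$, then $\FF=\sigma(d)$ for some $d\le r/3$. By \eqref{height} we have $\eta+d\le\tfrac43r$, so the flow is laminar.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Define $W$ by \eqref{W} with the given $d$, so that \eqref{robin} holds with $c\ge\eta>0$. Let
\[
E(x)=\int_0^{\eta(x)}WW_x\,dy .
\]
We differentiate, replace $W_{xx}$ by $-W_{yy}$, and integrate by parts using $W(x,0)=0$. Together with \eqref{robin}, this gives
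\[
E'=\int_0^\eta(W_x^2+W_y^2)\,dy-\bigl[W(W_y-\eta'W_x)\bigr]_{y=\eta}
=\int_0^\eta(W_x^2+W_y^2)\,dy-\frac{W(x,\eta)^2}{c}.
\]
By the Cauchy--Schwarz inequality,
\[
W(x,\eta)^2=\Bigl(\int_0^\eta W_y\,dy\Bigr)^2\le\eta\int_0^\eta W_y^2\,dy\le c\int_0^\eta W_y^2\,dy .
\]
Let $M>0$ be an upper bound for $\int_0^\eta W^2\,dy$ on $\R$. The last two displays, and the Cauchy--Schwarz inequality applied to $E$, show that
\begin{equation}\label{riccati}
E'\ge\int_0^\eta W_x^2\,dy\ge\frac{E^2}{M}\qquad\text{on }\R.
\end{equation}

This forces $E\equiv0$. Indeed, $E$ is nondecreasing, so if $E(x_0)>0$, then $1/E$ is positive on $[x_0,\infty)$. But $(1/E)'\le-1/M$ there, which is impossible. If $E(x_0)<0$, the same reasoning applies to $-E(-x)$.

Now \eqref{riccati} gives $W_x\equiv0$. Hence $W_{xy}=0$ and $W_{yy}=-W_{xx}=0$, so $W_y$ is constant. By \eqref{W:grad}, the function
\[
(\psi_y+i\psi_x)^2=2(W_y+r-d)+2iW_x
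\]
is constant. Since $\nabla\psi$ is continuous and $D_\eta$ is connected, $\nabla\psi$ is constant too. Finally, \eqref{sys:bot} gives $\psi=ky$ for some constant $k$, and \eqref{sys:top} gives $\eta\equiv1/k$.
\end{proof}

\begin{remark}
Theorem \ref{thm:rigid} also shows that every non-laminar solution satisfies
\[
\FF>\sigma(h)=\tfrac12r^2+\tfrac12(r-h)(3h-r)\qquad\text{for all }h\ge\sup_\R\eta .
\]
Otherwise $h$ would lie between the roots $d$ and $\tfrac43r-d$ of the equation $\sigma=\FF$, where $d$ is the smaller root, and we would have $\eta+d\le\tfrac43r$. Theorem \ref{thm:main} is the case $h=r$. For $h=\sup_\R\eta$ we obtain a strict form of the inequality that the comparison argument of \cite{Lok} produces at the supremum of the profile.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Basu}
B.~Basu, \emph{A flow force reformulation for steady irrotational water waves}, J. Differential Equations 268 (2020), 7417--7452.

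\bibitem{Benjamin}
T.~B. Benjamin, \emph{Verification of the Benjamin--Lighthill conjecture about steady water waves}, J. Fluid Mech. 295 (1995), 337--356.

\bibitem{BL}
T.~B. Benjamin and M.~J. Lighthill, \emph{On cnoidal waves and bores}, Proc. Roy. Soc. London Ser. A 224 (1954), 448--460.

\bibitem{HK}
C.~O. Horgan and J.~K. Knowles, \emph{Recent developments concerning Saint-Venant's principle}, Adv. Appl. Mech. 23 (1983), 179--269.

\bibitem{KN}
G.~Keady and J.~Norbury, \emph{Water waves and conjugate streams}, J. Fluid Mech. 70 (1975), 663--671.

\bibitem{KK}
V.~Kozlov and N.~Kuznetsov, \emph{The Benjamin--Lighthill conjecture for near-critical values of Bernoulli's constant}, Arch. Ration. Mech. Anal. 197 (2010), 433--488.

\bibitem{KKL}
V.~Kozlov, N.~Kuznetsov and E.~Lokharu, \emph{On bounds and non-existence in the problem of steady waves with vorticity}, J. Fluid Mech. 765 (2015), R1; arXiv:1410.3665.

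\bibitem{KLW}
V.~Kozlov, E.~Lokharu and M.~H. Wheeler, \emph{Nonexistence of subcritical solitary waves}, Arch. Ration. Mech. Anal. 241 (2021), 535--552; arXiv:2001.10447.

\bibitem{Lok}
E.~Lokharu, \emph{Improved bound in the Benjamin and Lighthill conjecture}, arXiv:2008.07312 (2020).

\bibitem{LokSharp}
E.~Lokharu, \emph{A sharp version of the Benjamin and Lighthill conjecture for steady waves with vorticity}, arXiv:2011.14605 (2020).

\bibitem{LW}
E.~Lokharu and J.~Weber, \emph{An improved upper bound for the Froude number of irrotational solitary water waves}, arXiv:2502.18181 (2025).

\bibitem{Starr}
V.~P. Starr, \emph{Momentum and energy integrals for gravity waves of finite height}, J. Marine Res. 6 (1947), 175--193.

\end{thebibliography}

\end{document}
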